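\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Zz}{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Asymmetric Tridents]{Asymmetric Tridents and the Width of Nguyen's Tridents}
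\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the width of Nguyen's translating trident is a real-analytic function of the period with positive derivative. This answers a question of Hoffman, Martín and White. We then extend their one-parameter family to two parameters. For every period, there are tridents whose middle prong divides the distance between the outer prongs in any prescribed ratio. Alternatively, one can prescribe any distances $w_1,w_2$ between consecutive prongs with $w_1,w_2<\pi<w_1+w_2$.
\end{abstract}

\maketitle

\section{Introduction}

A surface in $\RR^3$ with unit normal $\nu=(\nu_1,\nu_2,\nu_3)$ is a {\bf translator} if its mean curvature vector is $\vec H=-\nu_3\nu$. Mean curvature flow moves such a surface with velocity $-\ee_3$. Translators are also the minimal surfaces of the metric $e^{-z}\delta_{ij}$ \cite{ilmanen}.

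Hoffman, Martín and White \cite[Theorem 1]{HMW} proved that for each $a>0$ there is a smooth, properly embedded translator $M_a$, unique up to vertical translation, with the following properties. It has period $(2a,0,0)$, it contains the lines $\{(na,0)\}\times\RR$ for $n\in\ZZ$, and $M_a\cap\{y>0\}$ is the graph of a function $u_a$ on a strip $\RR\times(0,b)$, with boundary values $+\infty$ on $(0,a)\times\{0\}$ and $-\infty$ on $(-a,0)\times\{0\}$ and on $\RR\times\{b\}$. They showed that the {\bf width} $b=b(a)$ is continuous and nondecreasing, with limit $\pi/2$ as $a\to0$ and limit $\pi$ as $a\to\infty$. They left open whether it is strictly increasing. Our first theorem settles that question.

\begin{theorem}\label{width-theorem}
The width is a real-analytic diffeomorphism from $(0,\infty)$ onto $(\pi/2,\pi)$. Its derivative is given by
\begin{equation}\label{derivative}
 \frac{a\,b'(a)}{b(a)}=\frac{\int e^{-z}\nu_1^2}{\int e^{-z}(\nu_1^2+\nu_3^2)},
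\end{equation}
where the integrals are over one period of $M_a$. In particular, $0<b'(a)<b(a)/a$.
\end{theorem}

Thus $M_a$ is determined by its width. One might hope that the vertical lines could be dropped from the uniqueness theorem, so that the period and the general shape alone determine the surface. We show that this fails for every period.

\begin{definition}\label{trident-definition}
Let $Q_a=(\RR/2a\ZZ)\times\RR^2$. A {\bf trident} of period $2a$ is a connected, properly embedded translator $M\subset Q_a$ such that:
\begin{enumerate}[\upshape (T1)]
\item $M$ has genus $0$, and outside a compact set it consists of four graphs $E_j=\{y=g_j(x,z)\}$. The {\bf prongs} $E_1,E_2,E_3$ are defined for $z\le -R$, and $E_0$ is defined for $z\ge R$. As $|z|\to\infty$, $g_j$ tends to a constant $y_j$ and $Dg_j$ tends to $0$. Also, $y_1<y_2<y_3$.
\item $M$ is invariant under $x\mapsto -x$.
\item $\nu_1\ne0$ on $M\cap\{0<x<a\}$.
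\end{enumerate}
The {\bf gaps} of $M$ are $w_1=y_2-y_1$ and $w_2=y_3-y_2$.
\end{definition}

The surface $M_a-(a/2,0,0)$ is a trident, and both of its gaps equal $b(a)$.

\begin{theorem}\label{main-theorem}
Let $T$ be the open triangle $\{(w_1,w_2): w_1<\pi,\ w_2<\pi,\ w_1+w_2>\pi\}$.
\begin{enumerate}[\upshape (1)]
\item For every $a>0$ and every $r>0$, there is a trident of period $2a$ with $w_1/w_2=r$.
\item For every $(w_1,w_2)\in T$, there is a trident with gaps $w_1$ and $w_2$.
\item Every trident satisfies $\pi/2<\max\{w_1,w_2\}<\pi$.
\item A trident of period $2a$ contains a vertical line if and only if it is a translate of $M_a$.
\end{enumerate}
\end{theorem}

The surfaces of \cite{HMW} account for the diagonal of $T$. By Assertion (3), no trident has gaps on or beyond the two sides $w_1=\pi$ and $w_2=\pi$. We have not proved the same for the third side, and we have not proved uniqueness for tridents without vertical lines.

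\begin{conjecture}
Every trident satisfies $w_1+w_2>\pi$, and a trident is determined up to translation by its gaps.
\end{conjecture}

Nguyen \cite{nguyen} first constructed the surfaces $M_a$, for small $a$, by desingularizing a grim reaper surface and its plane of symmetry. She later desingularized finite families of grim reaper surfaces, again for small periods \cite{nguyen-reapers}. Martín, Sáez, Tsiamis and White \cite{MSTW} completed the classification of semigraphical translators begun in \cite{HMW}. In their list, the tridents $M_a$ are parametrized by the period, while pitchforks and helicoids are parametrized by the width. Theorem~\ref{width-theorem} shows that the width works for all three families. To our knowledge, tridents with $w_1\ne w_2$ have not been constructed before.

Without vertical lines, we cannot build the surface from an area-minimizing piece as in \cite{HMW}. We use mapping degree instead, in the tradition of Tomi and Tromba \cite{tomi-tromba} and White \cite{white-degree}. A related method for translators appears in \cite{annuli}. The degree is odd by a version of Borsuk's theorem, because the only symmetric solution is $M_a$ and it is nondegenerate among symmetric surfaces. The flux of $\ee_3$, which we use repeatedly, goes back to Neves and Tian \cite{neves-tian}. Lynch and Tinaglia \cite{lynch-tinaglia} and Gama, Martín and M{\o}ller \cite{GMM} used it to rule out nonflat translators with planar ends or planar wings, and the last step of \S\ref{infinity-section} is a rigidity argument of the same kind. Weighted horizontal fluxes are also studied in \cite{GMM}.

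We collect basic properties of tridents in \S\ref{property-section} and identify the symmetric ones in \S\ref{symmetric-section}. We set up the deformation theory in \S\ref{deformation-section} and prove Theorem~\ref{width-theorem} in \S\ref{widths-section}. Compactness for bounded periods is proved in \S\ref{compactness-section}, and small and large periods are treated in \S\ref{zero-section} and \S\ref{infinity-section}. The degree argument is in \S\ref{existence-section}.

\section{Geometric Properties of Tridents}\label{property-section}

All geometric quantities are Euclidean, and integrals over a trident are taken in $Q_a$. On a translator with second fundamental form $A$, let
\[
 \Ll f=e^z\Div_M(e^{-z}\nabla f),\qquad L=\Ll+|A|^2 .
\]
The operator $L$ is the linearization of $\vec H\cdot\nu+\nu_3$ under normal variations. We have the standard formulas
\begin{equation}\label{basic}
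 \Ll x=\Ll y=0,\qquad \Ll z=-1,\qquad \Ll e^z=-\nu_3^2e^z,\qquad L\nu_j=0 .
\end{equation}
If $S$ is a compact piece of a translator with outward conormal $\eta$, then for every vectorfield $\vv$,
\begin{equation}\label{first-variation}
 \int_S(\Div_S\vv-\nu_3\,\vv\cdot\nu)=\int_{\partial S}\vv\cdot\eta .
\end{equation}
A graph $y=g(x,z)$ is a translator if and only if
\begin{equation}\label{graph-equation}
 \Div(e^{-z}Dg/W)=0,\qquad\text{where } W=(1+|Dg|^2)^{1/2}.
\end{equation}
If $g$ is $2a$-periodic in $x$, it follows that the {\bf flux}
\[
 \Phi(g)=\int_0^{2a}e^{-z}\,\frac{\partial_z g}{W}\,dx
\]
does not depend on $z$.

\begin{lemma}\label{ends-lemma}
Let $g$ be a solution of \eqref{graph-equation} that is even and $2a$-periodic in $x$.
\begin{enumerate}[\upshape (1)]
\item Suppose that $g$ is defined for $z<t$, that $|g|+|Dg|\le1$, and that $g\to0$ as $z\to-\infty$. Then $|g|\le e^{z-t}$, and $|D^kg|\le C_ke^{z-t}$ for $z\le t-1$. The constants $C_k$ are absolute.
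\item Given $\bar a$, there are $\eps>0$, $\delta\in(0,1/2)$ and constants $C_k$ with the following property. Suppose that $a\le\bar a$, that $g$ is defined for $z>t$, that $|Dg|\le\eps$, and that $Dg\to0$ as $z\to\infty$. Then there is a constant $c$ such that $|D^k(g-c)|\le C_ke^{-2\delta(z-t)}$ for $z\ge t+2$ and $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic}, the functions $\pm y-e^{z-t}$ are $\Ll$-subharmonic on the graph. Assertion (1) follows from the maximum principle and interior estimates.

In Assertion (2), $|D^2g|\le C\eps$ for $z\ge t+1$. Differentiating \eqref{graph-equation}, we see that $v=\partial_xg$ satisfies a linear elliptic equation with no zeroth-order term, whose coefficients are within $C\eps$ of those of $\partial_x^2+\partial_z^2-\partial_z$. Choose $\delta$ with $4\delta^2+2\delta<\bar a^{-2}$. If $\eps$ is small, then $e^{-2\delta z}\cos(x/\bar a)$ is a positive supersolution for $0\le x\le a$. Since $v$ vanishes for $x=0$ and $x=a$ and at infinity, $v$ and its derivatives are $O(e^{-2\delta(z-t)})$. Letting $z\to\infty$ shows that $\Phi(g)=0$. Hence $\partial_zg$ has a zero on every circle $z=\text{constant}$, and so $|\partial_zg|\le 2a\max_x|\partial_zv|$. The assertion follows.
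\end{proof}

Let $M$ be a trident. The maximum principle applied to $\pm y-\eps e^z$, with $\eps\to0$, shows that $M$ lies in the slab $\{y_1\le y\le y_3\}$. Thus $M$ divides $Q_a$ into two regions. Let $U$ be the one containing $\{y>y_3\}$, and let $\nu$ point into $U$. Then $\nu\to\ee_2$ on $E_1$ and on $E_3$.

By (T2), $M$ meets the planes $x=0$ and $x=a$ orthogonally, and it is the double of
\[
 \Sigma=M\cap\{0\le x\le a\}.
\]
Since $M$ is a sphere with four punctures, $\Sigma$ is a disk with four boundary points removed. After a horizontal translation we may assume, and always will, that
\[
 y_2=0\qquad\text{and}\qquad \nu_1>0\ \text{ in the interior of }\Sigma .
\]
The rotation
\[
 \sigma(x,y,z)=(a-x,-y,z)
\]
takes tridents to tridents, preserves these conventions, and exchanges the gaps.

The slices $U_x=\{(y,z):(x,y,z)\in U\}$ increase with $x\in[0,a]$. In each of the planes $x=0$ and $x=a$, the boundary of $\Sigma$ consists of two disjoint arcs that join the four ends in pairs. The pairing is either $(E_1E_2)(E_3E_0)$ or $(E_2E_3)(E_0E_1)$, and it is different in the two planes because $\Sigma$ is a disk. For the first pairing, the slice of $U$ has two components. For the second, it is connected and meets both of those components. Since $U_0\subset U_a$,
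\begin{equation}\label{pairing}
 \text{the arcs $E_1E_2$, $E_3E_0$ lie in $\{x=0\}$, and $E_2E_3$, $E_0E_1$ lie in $\{x=a\}$.}
\end{equation}

\begin{proposition}\label{identities}
If $M$ is a trident of period $2a$, then
\begin{gather}
 \int_{M\cap\{z=t\}}|\nabla z|=6a-\int_{M\cap\{z<t\}}\nu_3^2\qquad\text{for almost all $t$},\label{vertical-flux}\\
 \int_M\nu_3^2=4a,\qquad \int_M|A|^2=4a+8\pi,\label{total-curvature}\\
 \int_Me^{iy}\nu_1^2=2a\,(e^{iy_0}-e^{iy_1}-e^{iy_2}-e^{iy_3}).\label{balancing}
\end{gather}
The lift of $M$ to $\RR^3$ has area at most $Cr^2$ in every ball of radius $r$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Taking $\vv=\ee_3$ in \eqref{first-variation} gives \eqref{vertical-flux}, and letting $t\to\infty$ gives $\int\nu_3^2=4a$. The Gauss curvature $K$ has integral $-4\pi$ by the Gauss--Bonnet theorem, and $|A|^2=\nu_3^2-2K$. This proves \eqref{total-curvature}. For $\vv=e^{iy}(\ee_3-i\ee_2)$, we have
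\begin{align*}
 \Div_M\vv&=e^{iy}(1-\nu_2^2-i\nu_2\nu_3),\\
 \nu_3\,\vv\cdot\nu&=e^{iy}(\nu_3^2-i\nu_2\nu_3).
\end{align*}
The difference is $e^{iy}\nu_1^2$, so \eqref{first-variation} gives \eqref{balancing}.

By Huisken's monotonicity formula \cite{huisken}, the lift $\widetilde M$ satisfies
\[
 \frac1{4\pi r^2}\int_{\widetilde M}e^{-|q-p|^2/4r^2}\,dq
 \le\frac1{4\pi(r^2+t)}\int_{\widetilde M}e^{-|q-p+t\ee_3|^2/4(r^2+t)}\,dq
\]
for all $p\in\RR^3$ and $t>0$. By (T1), the right side tends to $3$ as $t\to\infty$. The area bound follows.
\end{proof}

\begin{proposition}\label{gaps}
Every trident satisfies $\pi/2<\max\{w_1,w_2\}<\pi$.
\end{proposition}

\begin{proof}
If both gaps were at most $\pi/2$, then $\cos y\ge0$ on $M$. The left side of \eqref{balancing} would have positive real part, while the real part of the right side would be at most $2a(\cos y_0-1)\le0$.

Let $\gamma\subset\{x=0\}$ be the arc $E_1E_2$, with unit tangent $\tau$. Along $\gamma$,
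\[
 \nu_3=\Div_M\nu=\tau\cdot D_\tau\nu+\partial_x\nu_1 .
\]
The normal $\nu$ points into the planar region below $\gamma$, so $\int_\gamma\nu_3=-w_1$ and $\int_\gamma\tau\cdot D_\tau\nu=-\pi$. Hence $\pi-w_1=\int_\gamma\partial_x\nu_1$. This is positive by the Hopf boundary lemma, since $L\nu_1=0$. Applying the result to $\sigma M$ gives $w_2<\pi$.
\end{proof}

\section{Symmetric Tridents}\label{symmetric-section}

We call a trident {\bf symmetric} if $\sigma M=M$. We need three more facts from \cite[\S\S2--4]{HMW}. First, $M_a$ is invariant under reflection in the planes $x=\pm a/2$. Second, $\partial_xu_a>0$ for $|x|<a/2$. Third, the graph of $u_a$ is smoothly asymptotic, as $z\to\pm\infty$, to the vertical strips over the parts of the boundary where $u_a=\pm\infty$. It follows that $M_a-(a/2,0,0)$ is a symmetric trident. (On the vertical lines, (T3) follows from the strong maximum principle.)

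\begin{theorem}\label{symmetric-theorem}
For a trident $M$ of period $2a$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $M$ contains a vertical line.
\item $M$ is symmetric.
\item $M$ is a vertical translate of $M_a-(a/2,0,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Suppose that $M$ contains the line $\{(x_0,c)\}\times\RR$. By Schwarz reflection, $M$ is invariant under the half-turn about that line. The half-turn preserves $E_2$, so $c=0$. It preserves the zero set of $\nu_1$, so $2x_0\in a\ZZ$. By \eqref{pairing}, $x_0\notin a\ZZ$. Thus the half-turn is $\sigma$, which proves (ii).

Now assume (ii), and let $b=w_1=w_2$. Since $\sigma$ exchanges the two sides of $M$, its fixed lines $\{(\pm a/2,0)\}\times\RR$ lie in $M$. Together with the punctures $E_0$ and $E_2$, they form a Jordan curve in the sphere obtained by compactifying $M$. The two complementary disks are exchanged by $\sigma$. Let $M^+$ be the one containing $E_3$. By the maximum principle, $0<y<b$ on $M^+$.

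We use Radó's argument twice. Let $\ell$ be a nonconstant $\Ll$-harmonic function on a planar domain in $M$, and suppose that $\{\ell>c\}$ and $\{\ell<c\}$ are both connected. Then $\ell$ has no critical point at level $c$. For near such a point there would be at least four sectors of alternating sign, contradicting the Jordan curve theorem.

First take $\ell=y$ on $M^+$ and $0<c<b$. By the maximum principle, each component of $\{y>c\}$ contains a neighborhood of the puncture $E_3$, and each component of $\{y<c\}$ reaches the boundary circle, where $y=0$. So both sets are connected, and $y$ has no critical points on $M^+$. In particular, $y$ is strictly monotone along the arcs $E_3E_0$ and $E_2E_3$, and $\nu_3\ne0$ on them.

Next, make $M^+\cap\Sigma$ into a closed disk by adding the vertical line $\{(a/2,0)\}\times\RR$ and three horizontal segments at $z=\pm\infty$. The projection $(x,y,z)\mapsto(x,y)$ takes the boundary of this disk monotonically once around the boundary of the rectangle $[0,a]\times[0,b]$, and it takes the interior into the open rectangle. If $\ell$ is a nonzero linear function of $x$ and $y$, then each of the sets $\{\ell>c\}$ and $\{\ell<c\}$ meets the boundary in a connected set. By the maximum principle, each of them is connected. Hence $\ell$ has no interior critical points, that is, $\nu_3\ne0$ in the interior.

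The projection of the interior is therefore a proper local diffeomorphism to the open rectangle, and so it is a diffeomorphism. Thus $M^+$ is a graph over $\{0<y<b\}$. By \eqref{pairing}, its boundary values are $+\infty$ on $(-a/2,a/2)\times\{0\}$ and $-\infty$ on the other edges. The uniqueness theorem of \cite{HMW} now gives (iii).
\end{proof}

\section{Deformations}\label{deformation-section}

Fix a trident $M$ of period $2a$, and let $\delta$ be given by Lemma~\ref{ends-lemma} for some $\bar a>a$. All functions in this section are even in $x$. Let $\chi_j$ be a smooth function on $M$ that equals $1$ far out on $E_j$ and vanishes on the other ends. Fix $\alpha\in(0,1)$, and let
\begin{gather*}
 \Xx_0=e^{-\delta|z|}C^{2,\alpha}(M)\oplus\RR\chi_0,\qquad
 \Xx=\Xx_0\oplus\RR\chi_1\oplus\RR\chi_3,\\
 \Yy=e^{-\delta|z|}C^{0,\alpha}(M).
\end{gather*}
Let $\Jj$ be the space of solutions of $Lf=0$ with $\int_Me^{-z}f^2<\infty$. Note that $\nu_3\in\Jj$.

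\begin{lemma}\label{fredholm-lemma}
The space $\Jj$ is finite-dimensional. The operator $L:\Xx_0\to\Yy$ has kernel $\Jj$, and its range consists of those $\psi\in\Yy$ such that $\int_Me^{-z}\psi\phi=0$ for all $\phi\in\Jj$.
\end{lemma}

\begin{proof}
This is an instance of the theory of elliptic operators on manifolds with cylindrical ends \cite{LM,MP}. On each end, $L$ converges exponentially to $\partial_x^2+\partial_z^2-\partial_z$. That operator has the solutions $e^{\lambda z}\cos(k\pi x/a)$ with exponents
\[
 \lambda=\tfrac12\pm(\tfrac14+k^2\pi^2/a^2)^{1/2},\qquad k=0,1,2,\dots.
\]
The theory says that $L$ is Fredholm between spaces with weight $e^{\mu z}$ if $\mu$ is not an exponent, that the kernel and cokernel do not change as $\mu$ moves between consecutive exponents, and that crossing a simple exponent on one end contributes the corresponding term to the expansion of a solution there.

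Since $e^{-z/2}Le^{z/2}$ is symmetric, the kernel and the cokernel for the weight $e^{z/2}$ are both $\Jj$. There is no exponent in $(0,1)$, so we may change the weight on the prongs to $e^{\delta z}$. The only exponent in $[-\delta,1/2]$ is the simple exponent $0$. Thus if $Lf\in\Yy$ and $f=O(e^{z/2})$ on $E_0$, then on that end $f$ is a constant plus an element of $e^{-\delta z}C^{2,\alpha}$.
\end{proof}

For small $(f,s)\in\Xx\times\RR$, let $M(f,s)\subset Q_{e^sa}$ be the image of the normal graph $\{p+f(p)\nu(p):p\in M\}$ under the stretch $(x,y,z)\mapsto(e^sx,y,z)$. This surface is embedded and satisfies (T1) and (T2). Its gaps are $w_1+\dot w_1$ and $w_2+\dot w_2$, where $-\dot w_1$ and $\dot w_2$ are the limits of $f$ on $E_1$ and $E_3$.

Let $\Hh(f,s)\in\Yy$ be the function $\vec H\cdot\nu+\nu_3$ of $M(f,s)$, pulled back to $M$. To remove vertical translations we use
\[
 \Zz(f,s)=\int_{M(f,s)}z\,\nu_3^2 ,
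\]
and we call a surface {\bf normalized} if this integral vanishes. By \eqref{total-curvature}, each trident has exactly one normalized vertical translate. The maps $\Hh$ and $\Zz$ are real-analytic, since they are given by analytic expressions in the $2$-jet of the parametrization that vanish on planes $y=\text{constant}$.

The normal velocity of the variation $(f,s)$ is $f+sx\nu_1$. By \eqref{basic}, the derivative of $(\Hh,\Zz)$ at $(0,0)$ is therefore
\[
 \Dd(f,s)=\bigl(Lf+2s\,\nabla x\cdot\nabla\nu_1,\ \Zz'(f,s)\bigr),
 \qquad\text{with }\Zz'(\nu_3,0)=4a .
\]
By Lemma~\ref{fredholm-lemma}, $\Dd:\Xx\times\RR\to\Yy\times\RR$ is Fredholm of index $2$.

\begin{lemma}\label{open-lemma}
If $(f,s)$ is small and $\Hh(f,s)=0$, then $M(f,s)$ is a trident.
\end{lemma}

\begin{proof}
We must check (T3). Fix a large $R$. On $\Sigma$, the function $\nu_1$ is positive in the interior and has nonzero normal derivative on the boundary. Thus (T3) persists in $\{|z|\le R\}$. On the ends, $\nu_1=\pm\partial_xg_j/W$. The function $\partial_xg_j$ satisfies the maximum principle, as in the proof of Lemma~\ref{ends-lemma}, and it vanishes at infinity and on the two planes of symmetry. So between those planes it keeps the sign it has at $|z|=R$.
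\end{proof}

\section{Widths}\label{widths-section}

For a trident $M$, let $F_1=\Phi(g_1)$ and $F_2=-\Phi(g_3)$.

\begin{proposition}\label{flux-proposition}
We have
\begin{equation}\label{flux-one}
 F_1w_1+F_2w_2=\int_Me^{-z}(\nu_1^2+\nu_3^2).
\end{equation}
If $(f,s)\in\Xx\times\RR$ satisfies $Lf+2s\nabla x\cdot\nabla\nu_1=0$, then
\begin{equation}\label{flux-two}
 F_1\dot w_1+F_2\dot w_2=s\int_Me^{-z}\nu_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
On the prongs, $\nu_1$, $\nu_3$ and their derivatives are $O(e^z)$ by Lemma~\ref{ends-lemma}, so all the integrals below converge. Since $\Ll y=0$, the divergence theorem gives
\[
 \int_Me^{-z}|\nabla y|^2=-y_1\Phi(g_1)-y_3\Phi(g_3),
\]
which is \eqref{flux-one}.

Next, apply Green's formula to $\nu_3$ and $f$. The only boundary terms that survive in the limit are the integrals of $e^{-z}f\,\partial_z\nu_3\,dx$ around $E_1$ and $E_3$. On those ends, $\nu_3=-\partial_zg_j/W$, so $\int\nu_3\,dx=-e^z\Phi(g_j)$. Hence
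\begin{equation}\label{green}
 \int_Me^{-z}\nu_3\,Lf=F_1\dot w_1+F_2\dot w_2 .
\end{equation}
The symmetry of the second fundamental form gives $\nabla x\cdot\nabla\nu_3=\nabla z\cdot\nabla\nu_1$. Integrating by parts twice, using $\Ll x=0$ and then $\Ll z=-1$, we get
\begin{align*}
 2\int_Me^{-z}\nu_3\,\nabla x\cdot\nabla\nu_1
 &=-2\int_Me^{-z}\nu_1\,\nabla x\cdot\nabla\nu_3\\
 &=-\int_Me^{-z}\,\nabla z\cdot\nabla(\nu_1^2)
 =-\int_Me^{-z}\nu_1^2 .
\end{align*}
Together with \eqref{green}, this proves \eqref{flux-two}.
\end{proof}

Now let $M$ be symmetric. Since $\sigma$ reverses the normal, $M(f,s)$ is symmetric exactly when $f$ is {\bf odd}, meaning that $f\circ\sigma=-f$. In that case, $\Hh(f,s)$ is also odd, and we write $\dot b$ for $\dot w_1=\dot w_2$.

\begin{proposition}\label{nondegenerate}
If $M$ is symmetric, then $\Dd:\Xx^{\mathrm{odd}}\times\RR\to\Yy^{\mathrm{odd}}\times\RR$ is surjective and has a one-dimensional kernel. For each nonzero element of the kernel, $s\ne0$ and
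\begin{equation}\label{ratio}
 \frac{\dot b}{b}=s\,\frac{\int_Me^{-z}\nu_1^2}{\int_Me^{-z}(\nu_1^2+\nu_3^2)}\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{fredholm-lemma}, $L:\Xx_0^{\mathrm{odd}}\to\Yy^{\mathrm{odd}}$ has index $0$. The space $\Xx^{\mathrm{odd}}$ has one more dimension than $\Xx_0^{\mathrm{odd}}$, so the restriction of $\Dd$ has index $1$. For elements of its kernel, the equality in \eqref{ratio} is the quotient of \eqref{flux-two} and \eqref{flux-one}. It therefore suffices to show that a kernel element with $s=0$ is zero.

For such an element, $\dot b=0$, so $f\in\Jj$. Being odd, $f$ vanishes on the boundary of $M^+=M\cap\{y>0\}$. Since $\nu_3$ is a positive solution of $L\nu_3=0$ on $M^+$, the quadratic form
\[
 \phi\mapsto\int_{M^+}e^{-z}(|\nabla\phi|^2-|A|^2\phi^2)
\]
is nonnegative on the weighted Sobolev space $H^1_0(M^+)$. Choose $c$ so that $\phi=f-c\nu_3$ has a zero in $M^+$. The form vanishes at $\phi$, and hence at $|\phi|$. So $|\phi|$ is a minimizer, and thus a nonnegative solution of $L|\phi|=0$ with an interior zero. Therefore $f=c\nu_3$. Finally, $0=\Zz'(f,0)=4ac$.
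\end{proof}

\begin{proof}[Proof of Theorem~\ref{width-theorem}]
Let $M$ be the normalized symmetric trident of period $2a$. By Proposition~\ref{nondegenerate} and the analytic implicit function theorem, the small solutions of $\Hh=\Zz=0$ with $f$ odd form a real-analytic curve $s\mapsto(f_s,s)$. By Lemma~\ref{open-lemma} and Theorem~\ref{symmetric-theorem}, $M(f_s,s)$ is a translate of $M_{e^sa}$. Hence $b$ is real-analytic near $a$, and \eqref{ratio} gives \eqref{derivative}. Neither $\nu_1$ nor $\nu_3$ vanishes identically, so $0<b'<b/a$. The range of $b$ is $(\pi/2,\pi)$ by the limits quoted in the introduction.
\end{proof}

\section{Compactness}\label{compactness-section}

We use the following compactness theorem \cite[Theorem 1.1]{white-compactness}. Properly embedded minimal surfaces in a Riemannian $3$-manifold, with area and genus uniformly bounded on compact sets, converge subsequentially to a smooth, properly embedded minimal surface, possibly with multiplicity. The convergence is smooth away from a discrete set, and it is smooth everywhere on components of multiplicity one.

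By Proposition~\ref{identities}, this applies to translates of lifts of tridents whose periods are bounded below, and to translates of their limits. All these surfaces lie in slabs bounded by planes $y=\text{constant}$. If $\nu_3\equiv0$ on such a surface, then it is vertical and $\vec H=0$, so it is a union of planes $y=\text{constant}$.

\begin{lemma}\label{first-height}
Let $M_i$ be tridents with periods $2a_i$ bounded below and with gaps converging to positive numbers $w_1,w_2$. Let $\Pp$ be the union of the planes $y=-w_1$, $y=0$ and $y=w_2$. After passing to a subsequence, there are $x_i\in[0,a_i]$ and $t_i\in\RR$ such that:
\begin{enumerate}[\upshape (1)]
\item The lifts of $M_i-(x_i,0,t_i)$ converge smoothly, with multiplicity one, to a properly embedded translator $M\ne\Pp$.
\item In $\{z<0\}$, each of these surfaces, including $M$, consists of three graphs $y=g_j$, and $g_j-y_j$ satisfies the estimates of Lemma~\ref{ends-lemma}(1) with $t=0$.
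\end{enumerate}
If the $x_i$ are bounded, we may take $x_i=0$.
\end{lemma}

\begin{proof}
Let $\eps=\frac14\min\{1,w_1,w_2\}$. Say that $M_i$ is \emph{flat} over a set in the $xz$-plane if the part of $M_i$ over that set consists of three graphs $y=g_j$ with $|g_j-y_j|+|Dg_j|\le\eps$. Let $t_i$ be the largest $t$ such that $M_i$ is flat over $\{z<t\}$. It exists and is finite by (T1). By maximality and (T2), there is an $x_i\in[0,a_i]$ such that $M_i$ is not flat over the square $\{|x-x_i|<1,\ |z-t_i|<1\}$. Pass to a subsequential limit $M$ of the translates. Assertion (2) follows from Lemma~\ref{ends-lemma}.

By \eqref{basic}, $\Ll(z+\frac18(x^2+y^2))<0$, so that function has no minimum on any component of $M$. Thus $z$ is unbounded below on each component. By (2), each component has multiplicity one, and so the convergence is smooth. By the choice of $x_i$, $M\ne\Pp$. The last statement holds because $\Pp$ is invariant under translation in $x$.
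\end{proof}

\begin{theorem}\label{compactness-theorem}
Let $M_i$ be normalized tridents whose periods and gaps converge to finite, positive limits. Then a subsequence converges to a normalized trident $M$, in the sense that $M_i=M(f_i,s_i)$ with $(f_i,s_i)\to0$ in $\Xx\times\RR$.
\end{theorem}

\begin{proof}
Let $a=\lim a_i$. Apply Lemma~\ref{first-height} with $x_i=0$, and replace $M_i$ by $M_i-t_i\ee_3$. Regard the limit $M$ as a surface in $Q_a$. It satisfies \eqref{vertical-flux}. Let $I=\int_M\nu_3^2$. Then $I\le4a$ by \eqref{total-curvature}, and $I>0$ because $M\ne\Pp$.

Since $I$ is finite, any subsequential limit of $M-t\ee_3$ as $t\to\infty$ is a union of planes $y=\text{constant}$. Let $k$ be their total multiplicity. Integrating \eqref{vertical-flux} over a unit interval of heights and passing to the limit gives $2ak=6a-I$. Also, $k$ is odd, because $M$ separates the two sides of the slab. Hence $k=1$ and $I=4a$.

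Comparing with \eqref{total-curvature}, we see that $\int_{M_i\cap\{z>\tau_i\}}\nu_3^2\to0$ whenever $\tau_i\to\infty$. By \eqref{vertical-flux} again, every subsequential limit of $M_i-\tau_i\ee_3$ is then a single plane of multiplicity one, so the convergence is smooth. Consequently, given $\eps>0$, there is an $R$ such that for all large $i$, $M_i\cap\{z>R\}$ is one graph with gradient at most $\eps$. Lemma~\ref{ends-lemma} now gives uniform decay at rate $e^{-2\delta|z|}$ on all four ends.

Thus $M$ is diffeomorphic to $M_i$ and satisfies (T1) and (T2), and the convergence takes place in $\Xx\times\RR$. The function $\nu_1$ is nonnegative on $\Sigma$. It does not vanish identically, since a connected $x$-invariant surface has at most two ends. So (T3) holds by the strong maximum principle. Finally, the integrals $\int_{M_i}z\nu_3^2$ converge, so we may undo the vertical translations.
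\end{proof}

\section{Behavior as $a\to0$}\label{zero-section}

\begin{theorem}\label{zero-theorem}
There is an absolute constant $C$ such that every trident of period $2a$ satisfies
\[
 \left|\cos\frac{w_1}2\,\cos\frac{w_2}2\,\cos\frac{w_1+w_2}2\right|\le Ca(1+a).
\]
In particular, tridents whose gaps lie in a compact subset of $T$ have periods bounded away from $0$.
\end{theorem}

\begin{proof}
Let $r\ge a$. Choose smooth functions $\zeta_k(y,z)$, supported in squares of side $r$, with $\sum\zeta_k^2=1$ and $\sum|D\zeta_k|^2\le C/r^2$. A ball of radius $2r$ contains at least $r/2a$ reflected copies of the part of $\Sigma$ over one such square. By the area bound in Proposition~\ref{identities}, that part has area at most $Cra$.

The function $\phi=\zeta_k\nu_1$ has compact support and vanishes on $\partial\Sigma$. The Michael--Simon inequality \cite{michael-simon} states that $\int\phi^2\le C(\int|\nabla\phi|+|\vec H||\phi|)^2$. With the Cauchy--Schwarz inequality, it gives
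\[
 \int_\Sigma\zeta_k^2\nu_1^2\le Cra\int_\Sigma(\zeta_k^2|A|^2+|D\zeta_k|^2\nu_1^2).
\]
Summing over $k$, we get
\[
 \int_\Sigma\nu_1^2\le Cra\int_\Sigma|A|^2+C\,\frac ar\int_\Sigma\nu_1^2 .
\]
Take $r$ to be a large absolute multiple of $a$, and absorb the last term. By \eqref{total-curvature}, $\int_M\nu_1^2\le Ca^2(1+a)$. By \eqref{balancing}, the modulus of $e^{iy_1}+e^{iy_2}+e^{iy_3}$ is therefore within $Ca(1+a)$ of $1$. The theorem follows from the identity
\[
 |e^{iy_1}+e^{iy_2}+e^{iy_3}|^2=1+8\cos\frac{w_1}2\,\cos\frac{w_2}2\,\cos\frac{w_1+w_2}2 .\qedhere
\]
\end{proof}

\section{Behavior as $a\to\infty$}\label{infinity-section}

\begin{theorem}\label{infinity-theorem}
Let $M_i$ be tridents with $a_i\to\infty$ whose gaps converge to positive numbers $w_1,w_2$. Then $w_1=\pi$ or $w_2=\pi$.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{gaps}, $w_1,w_2<\pi$. Let $M\ne\Pp$ be the limit given by Lemma~\ref{first-height}, and let $U$ be the region into which its normal points. After passing to a subsequence, and applying $\sigma$ if necessary, we are in one of two cases:
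\begin{enumerate}[\upshape (a)]
\item Both $x_i$ and $a_i-x_i$ tend to infinity. Then $\nu_1\ge0$ on $M$, so the slices $U_x$ increase with $x$.
\item $x_i=0$. Then $M$ is invariant under $x\mapsto-x$, and $U_x$ increases with $|x|$.
\end{enumerate}

As in Lemma~\ref{first-height}, the surfaces $M-x\ee_1$ converge subsequentially as $x\to\infty$, smoothly and with multiplicity one. By monotonicity, the limit is invariant under translation in $x$. Its components are therefore planes $y=c$ and grim reaper surfaces $z=\log\cos(y-c)+c'$. In $\{z<0\}$, it consists of three graphs asymptotic to $\Pp$. A grim reaper surface has width $\pi$, so it could only join the two outer graphs, and then it would cross the middle plane. Thus the limit is $\Pp$.

In case (a), the limit as $x\to-\infty$ is also $\Pp$. Then $M=\Pp$ by monotonicity, a contradiction.

In case (b), $U$ is contained in $\{-w_1<y<0\}\cup\{y>w_2\}$. Since $M$ lies in $\{y\le w_2\}$, it is the union of the plane $y=w_2$ and a translator $M'$ in the slab $\{-w_1\le y\le0\}$. The surface $M'$ bounds $U'=U\cap\{y<0\}$. We will show that $\nu_3\equiv0$ on $M'$, which again gives the contradiction $M=\Pp$. Let
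\[
 \rho(t)=\inf\{|x|:(x,y,t)\in M'\},\qquad I(t)=\int_{M'\cap\{z<t\}}\nu_3^2 .
\]

\begin{claim}\label{barrier-claim}
The function $\rho$ is bounded.
\end{claim}

Choose $\kappa>1$ with $\kappa w_1<\pi$. For $\beta>0$, $|x|<\pi/2\beta$ and $-w_1\le y\le0$, let
\[
 u(x,y)=\log\cos\bigl(\kappa(y+w_1/2)\bigr)-\beta^{-1}\log\cos(\beta x).
\]
The translator operator for vertical graphs, applied to $u$, is
\begin{multline*}
 (1+u_y^2)u_{xx}+(1+u_x^2)u_{yy}-2u_xu_yu_{xy}+1+|Du|^2\\
 =(1+u_x^2)\bigl(\beta(1+u_y^2)+1-\kappa^2\bigr)-u_x^2u_y^2 .
\end{multline*}
Since $u_y$ is bounded, we can fix $\beta$ so small that this is negative. Then $z-u$ has no local maximum on $M'\cap\{|x|<\pi/2\beta\}$. But if $\rho(t)\ge\pi/2\beta$, then $z-u$ would attain a maximum on $M'\cap\{|x|<\pi/2\beta,\ z<t\}$. This proves Claim~\ref{barrier-claim}.

\begin{claim}\label{flux-claim}
For $t\ge0$, we have $I(t)\le4\int_t^\infty e^{(t-\tau)/2}\rho(\tau)\,d\tau$.
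\end{claim}

Let $\zeta(x)\in[0,1]$ be a compactly supported function with $\zeta=1$ on $[-R,R]$ and $|\zeta'|\le1/R$. Let $I_R(t)=\int_{M'\cap\{z<t\}}\zeta^2\nu_3^2$. Taking $\vv=\zeta^2\ee_3$ in \eqref{first-variation} gives, for almost all $t$,
\begin{equation}\label{local-flux}
 I_R(t)=2\int_\RR\zeta^2\,dx-\int_{M'\cap\{z=t\}}\zeta^2|\nabla z|-2\int_{M'\cap\{z<t\}}\zeta\zeta'\nu_1\nu_3 .
\end{equation}

If $|x|>\rho(t)$, then by monotonicity the line $\{x\}\times\RR\times\{t\}$ meets the closure of $U'$. For almost all such $(x,t)$, the line is transverse to $M'$ and so meets it at least twice. Also, $|\nabla z|\ge1-\nu_3^2$. By the coarea formula, for almost all $t$,
\[
 \int_{M'\cap\{z=t\}}\zeta^2|\nabla z|\ \ge\ 2\int_\RR\zeta^2\,dx-4\rho(t)-I_R'(t).
\]

By monotonicity again, each line parallel to the $x$-axis crosses $M'$ transversely at most twice. By Lemma~\ref{first-height}(2), the projection of $M'\cap\{z<t\}$ to the $yz$-plane has area at most $C(1+t)$ for $t\ge0$. Hence $\int_{M'\cap\{z<t\}}|\nu_1|\le C(1+t)$, and the last term in \eqref{local-flux} is at most $\frac12I_R(t)+C(1+t)R^{-2}$. Altogether,
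\[
 \tfrac12I_R(t)-I_R'(t)\le4\rho(t)+C(1+t)R^{-2}
\]
for almost all $t\ge0$. The function $I_R$ is nondecreasing, and it grows at most quadratically by the area bound. Multiply the inequality by $e^{-t/2}$, integrate from $t$ to $\infty$, and let $R\to\infty$. This proves Claim~\ref{flux-claim}.

By the two claims, $\int_{M'}\nu_3^2<\infty$. So each subsequential limit of $M'-t\ee_3$ as $t\to\infty$ is a union of planes $y=\text{constant}$, and it is nonempty by Claim~\ref{barrier-claim}. Such a plane contains points of smooth convergence with $z=0$ and $|x|$ arbitrarily small. Hence $\rho(t)\to0$. By Claim~\ref{flux-claim}, $I(t)\to0$ as $t\to\infty$. Since $I$ is nondecreasing, $\nu_3\equiv0$ on $M'$.
\end{proof}

\section{Existence}\label{existence-section}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Assertions (3) and (4) are Proposition~\ref{gaps} and Theorem~\ref{symmetric-theorem}. We prove (1) and (2) together. Let
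\[
 \Lambda=(a,\log(w_1/w_2))\quad\text{in case (1)},\qquad
 \Lambda=(w_1,w_2)\quad\text{in case (2)}.
\]
In both cases, $\sigma$ acts on the values of $\Lambda$ by a linear reflection of $\RR^2$. Let $B$ be the segment joining the desired value of $\Lambda$ to its mirror image, and let $q$ be the midpoint of $B$. In case (2), $B\subset T$ because $T$ is convex and symmetric. Let $\Kk$ be the set of normalized tridents with $\Lambda\in B$.

\smallskip\noindent{\bf Step 1: $\Kk$ is compact.}
In case (1), the period is fixed, and the gaps are bounded above and away from $0$ by Proposition~\ref{gaps}. In case (2), the gaps lie in a compact subset of $T$, and the periods are bounded above and away from $0$ by Theorems~\ref{zero-theorem} and~\ref{infinity-theorem}. In either case, Theorem~\ref{compactness-theorem} applies. In particular, we can use the same $\delta$ for all members of $\Kk$.

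\smallskip\noindent{\bf Step 2: a finite-dimensional manifold containing $\Kk$.}
Let $V$ be a finite-dimensional space of smooth, compactly supported functions on $Q_1$ that are even in $x$. Consider pairs $(M',h)$, where $h\in V$ and where $M'$ is a normalized, properly embedded surface in some $Q_{a'}$ that satisfies (T1), (T2), $y_2=0$, and
\begin{equation}\label{perturbed}
 \vec H\cdot\nu+\nu_3=h(x/a',y,z).
\end{equation}
Topologize these pairs by convergence of $a'$ and $h$, together with uniform $C^2$ convergence of the surfaces after rescaling $x$. Since $h$ has compact support, Lemma~\ref{ends-lemma} applies to the ends. That lemma and elliptic regularity show that a neighborhood of $(M,0)$, for $M\in\Kk$, is identified with the zero set of a smooth map from a neighborhood of $0$ in $\Xx\times\RR\times V$ to $\Yy\times\RR$. The derivative of this map at $0$ is
\begin{equation}\label{linearized}
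 (f,s,h)\mapsto\Dd(f,s)-(h(x/a,y,z)|_M,\,0).
\end{equation}

By Lemma~\ref{fredholm-lemma}, the cokernel of $L$ is spanned by finitely many smooth, compactly supported functions. Also, $\Dd(\nu_3,0)=(0,4a)$. So for a given $M$, we can choose $V$ to make \eqref{linearized} surjective. Surjectivity is an open condition and $\Kk$ is compact, so one space $V$ works for all $M\in\Kk$. Enlarging $V$, we may assume that it is invariant under $h\mapsto-h\circ\sigma$. Then $(M',h)\mapsto(\sigma M',-h\circ\sigma)$ is an involution of the set of pairs.

By the implicit function theorem, $\Kk\times\{0\}$ has an invariant neighborhood $\Nn$ that is a manifold of dimension $2+\dim V$. The charts are smoothly compatible. To see this, consider $a'$, the coordinates of $h$, and the integrals of test functions $\phi(x/a',y,z)$ over the region bounded by $M'$. These functions are smooth in every chart, and their differentials separate tangent vectors, so finitely many of them serve as local coordinates. Shrinking $\Nn$, we may assume by Lemma~\ref{open-lemma} that $M'$ is a trident whenever $(M',0)\in\Nn$. The map
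\[
 \Pi:\Nn\to\RR^2\times V,\qquad \Pi(M',h)=(\Lambda(M'),h),
\]
is smooth and equivariant, and $\Pi^{-1}(B\times\{0\})=\Kk\times\{0\}$ is compact.

\smallskip\noindent{\bf Step 3: the symmetric solution.}
By Theorem~\ref{symmetric-theorem}, and in case (2) by Theorem~\ref{width-theorem}, there is exactly one normalized symmetric trident $M$ with $\Lambda(M)=q$. Thus $m=(M,0)$ is the only fixed point of the involution in $\Pi^{-1}(q,0)$.

Let $V^+$ be the fixed subspace of $V$. The fixed subspace of the tangent space $T_m\Nn$ is the kernel of \eqref{linearized} on $\Xx^{\mathrm{odd}}\times\RR\times V^+$. By Proposition~\ref{nondegenerate}, it has dimension $1+\dim V^+$, which is also the dimension of the fixed subspace of $\RR^2\times V$. If $D\Pi(m)$ annihilates one of its elements, then $h=0$, and either $s=0$ (in case (1)) or $\dot b=0$ (in case (2)). By Proposition~\ref{nondegenerate}, the element is zero. So $D\Pi(m)$ is an isomorphism between the fixed subspaces.

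By Lemma~\ref{borsuk} below, the image of $\Pi$ contains $B\times\{0\}$. In particular, there is a trident with the desired value of $\Lambda$.
\end{proof}

The last step relied on the following form of Borsuk's theorem, for which we include the usual proof.

\begin{lemma}\label{borsuk}
Let $\Nn$ be a smooth $n$-manifold with a smooth involution, and let $\Pi:\Nn\to\RR^n$ be a smooth map that is equivariant with respect to a linear involution of $\RR^n$. Let $B\subset\RR^n$ be a compact, connected, invariant set such that $\Pi^{-1}(B)$ is compact, and let $q\in B$ be a fixed point. Suppose that $\Pi^{-1}(q)$ contains exactly one fixed point $m$, and that $D\Pi(m)$ is an isomorphism between the $(+1)$-eigenspaces of the involutions. Then $B\subset\Pi(\Nn)$.
\end{lemma}

\begin{proof}
Let $O$ be an invariant open neighborhood of $\Pi^{-1}(B)$ with compact closure. The mod $2$ degree of $\Pi|O$ is defined and constant over $B$, and small perturbations of $\Pi$ do not change it. It suffices to show that the degree over $q$ is $1$.

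The two $(-1)$-eigenspaces have the same dimension. Choose coordinates near $m$ in which the involution is linear, and add to $\Pi$ a small linear map between those eigenspaces, multiplied by an invariant cutoff function. In this way we can make $D\Pi(m)$ invertible, preserving equivariance and without changing $\Pi$ on the fixed set. The rest of $\Pi^{-1}(q)\cap O$ is then a compact set on which the involution acts freely. By transversality, a further small equivariant perturbation, supported near that set, makes $q$ a regular value of $\Pi|O$. Its preimages are now $m$ and a finite number of pairs.
\end{proof}

\end{document}
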